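\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\ord}{ord}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\begin{document}
\title{The Milnor number of plane branches and a circulant matrix
\footnotetext{2020 {\it Mathematics Subject Classification:\/} Primary 32S05; Secondary 14H20.\\
Key words and phrases: plane branch, Milnor number, conductor, positive characteristic, circulant matrix.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
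\maketitle

\begin{abstract}
\noindent Let $f$ be an irreducible power series in two variables over an algebraically closed field of characteristic $p$. Garc\'{\i}a Barroso and P\l oski showed that, for $p>\ord f$, the Milnor number of $f$ equals the degree of the conductor exactly when $p$ divides no minimal generator of the semigroup of $f$. We prove this by computing one determinant, without factorizing the polar curve. The proof needs only $p\nmid\ord f$. A separate argument for $p\mid\ord f$ shows that the criterion holds in every characteristic, as they conjectured.
\end{abstract}

\section*{Introduction}

\noindent Fix an algebraically closed field $\bK$ of characteristic $p\geq 0$ and an irreducible series $f\in\bK[[x,y]]$. Write $i_0(g,h)=\dim_{\bK}\bK[[x,y]]/(g,h)$ for the intersection number and $f_x,f_y$ for the partial derivatives. We compare the Milnor number $\mu(f)=i_0(f_x,f_y)$ with the degree of the conductor $c(f)=\dim_{\bK}\overline{\cO}/\cC$. Here $\overline{\cO}$ is the normalization of $\cO=\bK[[x,y]]/(f)$ and $\cC$ is the conductor ideal.

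\medskip

\noindent The two numbers agree in characteristic zero (see \cite{Milnor}), and in general $\mu(f)\geq c(f)$ (see \cite{Deligne}, \cite{Melle}). Garc\'{\i}a Barroso and P\l oski \cite{GBP1} characterized the equality by means of the semigroup of $f$ when $p>\ord f$, and conjectured that their criterion holds for all $p$. They weakened the bound on $p$ in \cite{GBP2}. Both proofs examine the polar curve $f_y=0$ branch by branch. They rest on Merle's factorization theorem \cite{Merle}, carried over to characteristic $p$ and supplemented by a divisibility property of the orders of the factors. Hefez, Rodrigues and Salom\~ao \cite{HRS} proved by a longer argument that the criterion is sufficient for all $p$. Its necessity is recorded as open in \cite{GBP2}; see also \cite{ACN}.

\medskip

\noindent In this note we replace the study of the polar branches by linear algebra. An identity of partial fractions gives the matrix of multiplication by $xf_x/f$ modulo $f_y$. At $x=0$ this matrix is circulant, and its eigenvalues are the generators of the semigroup, up to nonzero factors. The theorem follows by taking the determinant. From the theory of branches we use only the Puiseux parametrization and Zariski's formulas for the generators and the conductor, which \cite{GBP1} uses as well.

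\medskip

\noindent The identity itself is not new. It is the multiplication rule in the algebra of functions on the critical set of an arrangement of points on a line, familiar from the Gaudin model (see Varchenko \cite{Varchenko}). We know of no earlier application of it to the present problem.

\section{Main result}

\noindent The semigroup $\Gamma(f)$ consists of the numbers $i_0(f,h)$ with $h\notin(f)$. We denote its minimal generators by $\overline{\beta_0}<\cdots<\overline{\beta_g}$. Recall that $\overline{\beta_0}=\ord f$ and that $c(f)-1$ is the largest integer not in $\Gamma(f)$.

\begin{theorem}[Main result]
\label{main}
Let $f\in\bK[[x,y]]$ be irreducible of order $n>1$, with $n$ not divisible by $p$. Then $\mu(f)\geq c(f)$, and the following are equivalent:
\begin{enumerate}
\item $p$ divides none of $\overline{\beta_1},\ldots,\overline{\beta_g}$,
\item $\mu(f)=c(f)$.
\end{enumerate}
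\end{theorem}

\noindent The main theorem of \cite{GBP1} is the case $p>n$. Section \ref{roots} collects classical facts, and the proof is given in Section \ref{proof}. Section \ref{wild}, on the case $p\mid n$, is a complement which plays no part in that proof.

\begin{example}
The branch $f=(y^2+x^3)^2+x^5y$ considered in \cite{GBP1} has generators $4,6,13$ and $c(f)=16$. For $p\neq2$ the eigenvalues found in Section \ref{proof} are $26,24,26$. Thus, for odd $p$, we have $\mu(f)=16$ exactly when $p\neq3,13$.
\end{example}

\section{Roots of the branch}
\label{roots}

\noindent In this section and the next, $f$ is as in Theorem \ref{main}. Automorphisms of $\bK[[x,y]]$ preserve $\mu(f)$, $c(f)$ and $\Gamma(f)$, but multiplication by a unit may change $\mu(f)$. So in place of the preparation theorem we use a formal version of Levinson's normal form \cite{Levinson}.

\begin{lemma}
\label{normal}
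After a change of coordinates, $f$ is a monic polynomial of degree $n$ in $y$ over $\bK[[x]]$, with $f(0,y)=y^n$.
\end{lemma}

\begin{proof}
After a linear change, $f(0,y)=y^nu(y)$ with $u$ a unit. Taking $yu(y)^{1/n}$ as the new $y$, we get $f=y^n+\sum_{k\geq1}x^ka_k(y)$. For $k=1,2,\ldots$ in turn, write $a_k=r+ny^{n-1}h$ with $r\in\bK[y]$ of degree less than $n-1$, and substitute $y-x^kh(y)$ for $y$. This leaves $f$ unchanged modulo $x^k$ and replaces $a_k$ by $r$. The composites of these substitutions converge $x$-adically to the required automorphism.
\end{proof}

\noindent We use these coordinates from now on. Let $\bU(e)=\{\epsilon\in\bK:\epsilon^e=1\}$. As $p\nmid n$, the only extension of $\bK((x))$ of degree $n$ is $\bK((x^{1/n}))$ (see \cite[Chap.~II, \S5]{Lang}). So Puiseux's theorem holds: there is $y(t)\in\bK[[t]]$ such that
\[
F(t,y):=f(t^n,y)=\prod_{\epsilon\in\bU(n)}(y-y_\epsilon),\qquad y_\epsilon=y(\epsilon t),
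\]
the $n$ roots $y_\epsilon$ are distinct, and $i_0(f,h)=\ord h(t^n,y(t))$ for all $h$.

\medskip

\noindent Put $e_0=n$. As long as $e_{k-1}>1$, let $\beta_k$ be the least exponent in $y(t)$ not divisible by $e_{k-1}$, and put $e_k=\gcd(e_{k-1},\beta_k)$. By this definition,
\begin{equation}
\label{contact}
m(\zeta):=\ord\bigl(y(t)-y(\zeta t)\bigr)=\beta_k\qquad\text{for }\zeta\in\bU(e_{k-1})\setminus\bU(e_k).
\end{equation}
Zariski's formulas \cite[Chap.~II, \S3]{Zariski} state that the process ends with $e_g=1$ and that
\begin{align}
e_{k-1}\overline{\beta_k}&=\sum_{j=1}^{k-1}(e_{j-1}-e_j)\beta_j+e_{k-1}\beta_k\qquad(1\leq k\leq g),\label{generators}\\
c(f)+n-1&=\sum_{j=1}^{g}(e_{j-1}-e_j)\beta_j.\label{conductor}
\end{align}
Their usual proof works whenever $p\nmid n$. We recall it in the Appendix so that this can be checked.

\section{Proof of the main result}
\label{proof}

\noindent Let $A=\bK((t))[y]/(F_y)$, a vector space of dimension $n-1$ over $\bK((t))$. By Lagrange interpolation, the polynomials $G_\epsilon=F/(y-y_\epsilon)$ form a basis of the polynomials of degree less than $n$. Their sum is $F_y$. Hence they span $A$, with the single relation $\sum_\epsilon G_\epsilon=0$. Define a linear map $L:A\to A$ by
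\[
L(G_\epsilon)=\sum_{\eta\neq\epsilon}w_{\epsilon,\eta}\,(G_\epsilon-G_\eta),\qquad
w_{\epsilon,\eta}=\frac{t\,(y_\epsilon-y_\eta)'}{y_\epsilon-y_\eta}\in\bK[[t]],
\]
where the prime denotes $d/dt$. The relation is respected because $w_{\epsilon,\eta}=w_{\eta,\epsilon}$.

\begin{lemma}
\label{det}
We have $\ord\det L=n\,(\mu(f)-c(f))$, where both sides may be infinite.
\end{lemma}

\begin{proof}
Fix $\epsilon$. Since $\sum_\eta G_\eta=0$ in $A$, we have there
\[
F_t=-\sum_\eta y_\eta'\,G_\eta=\sum_{\eta\neq\epsilon}(y_\epsilon-y_\eta)'\,G_\eta .
\]
Multiply by $tG_\epsilon$ and use the identity of partial fractions
\begin{equation}
\label{partial}
G_\epsilon G_\eta=F\cdot\frac{G_\epsilon-G_\eta}{y_\epsilon-y_\eta}.
\end{equation}
The result is
\begin{equation}
\label{key}
tF_t\cdot G_\epsilon=F\cdot L(G_\epsilon)\quad\text{in }A.
\end{equation}

\noindent The $\bK[[x]]$-module $\bK[[x,y]]/(f_y)$ is free with basis $1,y,\ldots,y^{n-2}$. For $h\in\bK[[x]][y]$, the determinant of multiplication by $h$ on this module has order equal to the length of the cokernel, which is $i_0(h,f_y)$. So multiplication by $h(t^n,y)$ on $A$ has a determinant of order $n\,i_0(h,f_y)$ in $t$. As $tF_t=nxf_x$ for $x=t^n$, taking determinants in (\ref{key}) gives
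\[
n\,i_0(xf_x,f_y)=n\,i_0(f,f_y)+\ord\det L.
\]
Here $i_0(xf_x,f_y)=\mu(f)+n-1$, while (\ref{contact}) and (\ref{conductor}) give
\[
i_0(f,f_y)=\ord\prod_{\zeta\neq1}(y_1-y_\zeta)=\sum_{j=1}^g(e_{j-1}-e_j)\beta_j=c(f)+n-1.
\]
The lemma follows.
\end{proof}

\noindent Put $V_r=\sum_\epsilon\epsilon^rG_\epsilon$ for $0\leq r<n$. The Vandermonde matrix $(\epsilon^r)$ is invertible over $\bK$ and $V_0=F_y$, so $V_1,\ldots,V_{n-1}$ is a basis of $A$.

\begin{lemma}
\label{eigen}
In this basis the matrix of $L$ has entries in $\bK[[t]]$ and is diagonal at $t=0$. Its $r$th diagonal entry at $t=0$ is the image in $\bK$ of $e_{k-1}\overline{\beta_k}$, where $k$ is the least index such that $e_k$ divides $r$.
\end{lemma}

\begin{proof}
The entries are $\bK$-linear combinations of the $w_{\epsilon,\eta}$, so they lie in $\bK[[t]]$. For any nonzero $z\in\bK[[t]]$ the constant term of $tz'/z$ is the image of $\ord z$ in $\bK$. Thus $w_{\epsilon,\epsilon\zeta}(0)=m(\zeta)$, and at $t=0$ we obtain the matrix of the circulant operator
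\[
L_0(G_\epsilon)=\sum_{\zeta\neq1}m(\zeta)(G_\epsilon-G_{\epsilon\zeta}).
\]
Multiplying by $\epsilon^r$ and summing over $\epsilon$, we find
\[
L_0(V_r)=\lambda_rV_r,\qquad\lambda_r=\sum_{\zeta\neq1}m(\zeta)(1-\zeta^{-r}).
\]
The sum of $1-\zeta^{-r}$ over $\bU(e_j)$ is $0$ if $e_j$ divides $r$, that is, if $j\geq k$. Otherwise it is $e_j$. Hence, by (\ref{contact}) and (\ref{generators}),
\[
\lambda_r=\sum_{j=1}^{k-1}(e_{j-1}-e_j)\beta_j+e_{k-1}\beta_k=e_{k-1}\overline{\beta_k}
\]
in $\bK$, as claimed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{eigen}, $\det L$ is a power series whose constant term is a product of factors $e_{k-1}\overline{\beta_k}$ with $1\leq k\leq g$. Every such $k$ occurs (take $r=e_k$). Moreover $e_{k-1}\neq0$ in $\bK$, since $e_{k-1}$ divides $n$. Therefore $\ord\det L\geq0$, with equality exactly when $p$ divides none of $\overline{\beta_1},\ldots,\overline{\beta_g}$. Now apply Lemma \ref{det}.
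\end{proof}

\begin{remark}
The numbers $e_{k-1}\overline{\beta_k}/n$ are Merle's polar quotients, and the index $k$ occurs for $n/e_k-n/e_{k-1}$ values of $r$, which is the order of his $k$th factor. So the eigenvalues carry the information that \cite{GBP1} draws from the factorization of the polar curve.
\end{remark}

\section{Branches of order divisible by the characteristic}
\label{wild}

\noindent Identity (\ref{partial}) also settles the case left out of Theorem \ref{main}. Write $\overline{\cO}=\bK[[t]]$ and $c=c(f)$, so that $\cC=t^c\bK[[t]]$. We use three standard facts (see \cite[Chap.~IV]{Serre2} for the first and \cite[Chap.~III]{Serre} for the others).
\begin{enumerate}
\item[(a)] (Gorenstein) $\dim_{\bK}\overline{\cO}/\cO=\dim_{\bK}\cO/\cC=c/2$.
\item[(b)] The different of a finite separable extension $\bK((s))$ of $\bK((t))$ is generated by $dt/ds$. In particular the trace maps $(dt/ds)^{-1}\bK[[s]]$ into $\bK[[t]]$.
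\item[(c)] (Dedekind) If $x'(t)\neq0$, then $f_y\overline{\cO}=x'(t)\,\cC$.
\end{enumerate}
The map $\theta$ below is suggested by K.~Saito's observation that the elements of $\overline{\cO}$ are residues of logarithmic forms \cite{Saito}.

\begin{proposition}
\label{divisible}
If $f$ is irreducible and $p$ divides $n=\ord f$, then $\mu(f)>c(f)$.
\end{proposition}

\begin{proof}
We may assume that $\mu(f)$ is finite, so that $f_x$ and $f_y$ are coprime. Put $S=\bK[[x,y]]$ and $J=(f_x,f_y)$, and let $I\subset S$ be the preimage of $\cC$. Since $\cO\not\subset\bK[[t^p]]$, after a general linear change of coordinates we have $\ord x(t)=n$ and $x'(t)\neq0$. By (c) and the relation $f_xx'+f_yy'=0$,
\begin{equation}
\label{gradient}
f_y=\gamma x',\qquad f_x=-\gamma y'\qquad\text{in }\overline{\cO},\text{ where }\ord\gamma=c.
\end{equation}
In particular $J\subset I$.

Given $\phi\in\overline{\cO}$, choose $a,b\in I$ representing $\phi f_x$ and $\phi f_y$. Then
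\[
bf_x-af_y=qf
\]
for some $q\in S$. The class $\theta(\phi)$ of $q$ modulo $J$ is independent of the choices, and $\theta:\overline{\cO}\to S/J$ is $S$-linear.

\medskip

\noindent{\em Claim 1: The kernel of $\theta$ is $\cO$.}

Clearly $\theta(1)=0$. Conversely, if $q\in J$, we can change $a$ and $b$ by multiples of $f$ so that $bf_x=af_y$. Then $b=hf_y$ with $h\in S$. As $f_y\neq0$ in $\overline{\cO}$, it follows that $\phi$ is the class of $h$.

\medskip

\noindent{\em Claim 2: The image of $\theta$ lies in $I/J$.}

If $f,a,b$ are multiplied by a unit $u$, then $q$ becomes $uq+bu_x-au_y$. So, to prove that $q\in I$, we may suppose that $f$ is a Weierstrass polynomial of degree $n$ in $y$. We may also take for $a,b$ polynomials in $y$ of degree less than $n$. Since $x'\neq0$, the roots $y_1=y(t),y_2,\ldots,y_n$ of $f$ are distinct, and $d/dt=x'\,d/dx$ extends uniquely to the splitting field. Let $\phi_i$ be the conjugate of $\phi$ over $\bK((x))$ corresponding to $y_i$, and put $G_i=f/(y-y_i)$. Then
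\[
f_y=\sum G_i,\qquad x'f_x=-\sum y_i'G_i,\qquad b=\sum\phi_iG_i,\qquad x'a=-\sum\phi_iy_i'G_i,
\]
where the last two equalities are checked by evaluating at each $y_i$. By (\ref{partial}),
\[
x'q=\frac1f\sum_{i\neq j}\phi_i\,(y_i-y_j)'\,G_iG_j=\sum_{i\neq j}\phi_i\,\frac{(y_i-y_j)'}{y_i-y_j}\,(G_i-G_j).
\]
Put $y=y_1$ and divide by $G_1(y_1)=f_y(x,y_1)=\gamma x'$. This gives
\[
\frac{q(x,y_1)}{\gamma}=\sum_{j\neq1}(\phi_1-\phi_j)\,\frac{(y_1-y_j)'}{y_1-y_j}.
\]
Fix $j\neq1$ and write $\bK((t))(y_j)=\bK((s))$. The difference $\phi_1-\phi_j$ has positive order in $s$, and a logarithmic derivative with respect to $s$ has at most a simple pole. Hence the $j$th term lies in $(dt/ds)^{-1}\bK[[s]]$. The terms indexed by the conjugates of $y_j$ over $\bK((t))$ add up to the trace of this term, which lies in $\bK[[t]]$ by (b). Thus $\ord q(x,y_1)\geq c$, and the claim is proved.

\medskip

\noindent By the two claims, $\theta$ embeds $\overline{\cO}/\cO$ in $I/J$. The $S$-module $\overline{\cO}/\cO$ is generated by the $n-1$ classes of $t,\ldots,t^{n-1}$. On the other hand, $x(t)$ and $y(t)$ have order at least $n$, and so do $x'$ and $y'$ because $p\mid n$. By (\ref{gradient}), $I/J$ therefore maps onto $\cC/t^n\cC$, which has dimension $n$ and is annihilated by $x$ and $y$. So $I/J$ needs at least $n$ generators, and the embedding is not onto. By (a),
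\[
\mu(f)=\dim_{\bK}S/I+\dim_{\bK}I/J>c/2+c/2=c,
\]
which proves the proposition.
\end{proof}

\noindent Since $\overline{\beta_0}=n$, Theorem \ref{main} and Proposition \ref{divisible} together prove the conjecture stated at the end of \cite{GBP1}. The ``if'' part is the theorem of \cite{HRS}.

\begin{corollary}
In any characteristic $p$, an irreducible series $f$ of order greater than $1$ satisfies $\mu(f)=c(f)$ if and only if $p$ divides none of $\overline{\beta_0},\ldots,\overline{\beta_g}$.
\end{corollary}

\section*{Appendix: Zariski's formulas}

\noindent We recall the classical proof of (\ref{generators}) and (\ref{conductor}), in the notation of Section \ref{roots}. Here $g$ denotes the index with $e_g=1$, and $n_k=e_{k-1}/e_k$. Define $b_k$ so that $e_{k-1}b_k$ is the right side of (\ref{generators}). Then
\[
b_1=\beta_1>n,\qquad b_{k+1}=n_kb_k+\beta_{k+1}-\beta_k.
\]
So the $b_k$ are increasing integers. By induction $b_k\equiv\beta_k\pmod{e_{k-1}}$, whence $\gcd(e_{k-1},b_k)=e_k$.

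Let $z_k(t)\in\bK[t^{e_{k-1}}]$ be the sum of the terms of $y(t)$ of degree less than $\beta_k$. Define $h_k\in\bK[x,y]$ by
\[
h_k(t^n,y)=\prod_{\zeta\in\bU(n)/\bU(e_{k-1})}\bigl(y-z_k(\zeta t)\bigr).
\]
At $y=y(t)$ the factor of the trivial coset has order $\beta_k$, and every other factor has order $m(\zeta)$. Hence $i_0(f,h_k)=b_k$ by (\ref{contact}).

As $h_k$ is monic of degree $n_1\cdots n_{k-1}$ in $y$, the products $\prod h_k^{s_k}$ with $0\leq s_k<n_k$ are monic of degrees $0,\ldots,n-1$. They therefore form a basis of $\cO$ over $\bK[[x]]$. Their values $\sum s_kb_k$ are pairwise incongruent modulo $n$: reduce modulo $e_{k-1}$, where $k$ is the last index at which two sequences $(s_k)$ differ. It follows that $\Gamma(f)$ is the disjoint union of the $n$ progressions $\sum s_kb_k+n\bN$.

Thus $n<b_1<\cdots<b_g$ generate $\Gamma(f)$. They do so minimally, since $e_{k-1}$ divides $n,b_1,\ldots,b_{k-1}$ but not $b_k$. This proves (\ref{generators}). The largest integer outside $\Gamma(f)$ is $\sum(n_k-1)b_k-n$. By the recursion, $\sum(n_k-1)b_k=e_{g-1}b_g-\beta_g$, which is the right side of (\ref{conductor}). This proves (\ref{conductor}).

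\end{document}
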